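\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newcommand{\define}{\emph}
\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rop}{\mathsf{R}}
\newcommand{\Zop}{\mathsf{Z}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\tto}{\twoheadrightarrow}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\Mat}{Mat}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Vanishing orders and recursions for Schubert modules}
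\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the Schubert modules of Kra\'skiewicz and Pragacz as spaces of polynomials with prescribed orders of vanishing.  This leads to a short proof, using no relations among minors, of Anderson's recursion for the characters of {\it transparent} and {\it translucent} diagrams, and hence of the Kra\'skiewicz-Pragacz theorem.  Anderson states the recursion for all {\it clear} diagrams.  We show by small examples that it is false in that generality, and prove a two-sided inequality which does hold for every clear diagram.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A Schur polynomial is the character of a space spanned by products of minors of a generic matrix.  Kra\'skiewicz and Pragacz \cite{kp} proved the corresponding statement for the Schubert polynomials $\fS_w$ of Lascoux and Sch\"utzenberger \cite{ls}: one makes the matrix triangular, and lets the Rothe diagram $D(w)$ choose the rows of the minors.  The same recipe attaches to any diagram $D$ a {\it flagged Schur module} $M_D$, with character $\fS_D$.

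Nadeau, Spink, and Tewari \cite{nst} found a recursion for Schubert polynomials in terms of the Bergeron-Sottile operators
\[
  \Rop_kf=f(x_1,\ldots,x_{k-1},0,x_k,x_{k+1},\ldots).
\]
Anderson \cite{anderson} explained it by a filtration $M_D\tto\cdots\tto\Rop_2M_D\tto\Rop_1M_D$.  His main theorem \cite[Theorem~5.5]{anderson} asserts that
\begin{equation}\label{e.recur}
  \fS_D=\Rop_1\fS_D+\sum_{k\in\Des(D)}x_k\,\Rop_{k+1}\fS_{s_kD}
\end{equation}
for every {\it clear} diagram $D$.  He applies it to {\it transparent} and {\it translucent} diagrams, those for which \eqref{e.recur} can be iterated down to a base case.  Rothe diagrams are among them.  (All these terms are defined below.)

Our aim is a simpler proof of \eqref{e.recur}.  We do not prove it for all clear diagrams, because {\it in that generality it is false}.  For the clear diagram
\[
  D=\big[\{2\},\{3\},\{2,5\},\{3,5\},\{2,3,4,5\}\big],
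\]
the monomial $x_1^5x_2x_3^2x_4^2$ has coefficient $2$ on the left of \eqref{e.recur} and coefficient $1$ on the right (Example~\ref{ex.false-M}).  The argument of \cite{anderson} identifies $M_D$ with a certain pushout $P_D$, and these modules can differ.  Working with $P_D$ throughout does not save the statement either (Example~\ref{ex.false-P}).

Here is what we prove instead, over any field.  For every clear diagram, \eqref{e.recur} holds with ``$\geq$'' in place of ``$=$'', and there is an upper bound for the error (Theorem~\ref{t.main}).  For clear translucent diagrams, and so for all transparent ones, the error is zero and the kernels in the filtration are those described by Anderson (Corollary~\ref{c.translucent}).  For translucent diagrams we also have $P_D=M_D$, so the choice of definition is immaterial (Proposition~\ref{p.pushout}).  Thus the character formulas of \cite{anderson} for Rothe, transparent, and translucent diagrams all stand as stated.

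The method is as follows.  If some rows of a matrix are linearly dependent, each minor containing those rows vanishes, so a product of minors vanishes to at least an order one can read from $D$.  Let $V_D\supseteq M_D$ consist of {\it all} polynomials having the right degrees and these orders of vanishing.  The maps in the filtration set a variable $z_{kk}$ to zero.  On $M_D$ they are obviously surjective.  On $V_D$ their kernels are easy to control, since one need only see what dividing by $z_{kk}$ does to an order of vanishing.  Combining the two facts gives $M_D=V_D$ and \eqref{e.recur} in a single induction.  Straightening relations and universal constructions play no part.

The filtration and the combinatorics of descents are Anderson's, although we use none of his results.  Other approaches to the Kra\'skiewicz-Pragacz theorem go through the transition formula \cite{kp}, or through Bott-Samelson varieties and Frobenius splitting, as in Magyar's work \cite{magyar-bw,magyar}; see also Reiner-Shimozono \cite{rs}.  Describing products of minors by orders of vanishing is an idea going back to De Concini-Eisenbud-Procesi \cite{dep}, and Bruns-Conca \cite{bc} treat Borel-fixed ideals of maximal minors in this way.  For Schubert modules, the nearest relative of $V_D$ that we know is Watanabe's presentation by generators and relations \cite{watanabe}.  It imposes different conditions, and its proof takes the character formula as input.

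Sections~\ref{s.flagged} and \ref{s.Rk} set up the modules and the filtration.  The one substantial step is Lemma~\ref{l.kernel}, and the main theorem follows in \S\ref{s.recursion}.  Schubert polynomials and the counterexamples are in \S\ref{s.apps}, and the appendix compares $M_D$ with $P_D$.

\section{Flagged Schur modules}\label{s.flagged}

Let $\kk$ be a field.  Spans of products of minors commute with field extension, so we assume $\kk$ is infinite.

\subsection{Products of minors}

A \define{diagram} $D=[C_1,\ldots,C_m]$ is a list of finite sets of positive integers, called its \define{columns}; an element $i\in C_j$ is a box in row $i$.  We ignore empty columns and the order of the columns.  Fix $n$ larger than every row index under consideration.

Write $z_{ij}$ for the coordinates on the space $\Mat_n$ of $n\times n$ matrices, and $\Delta_{C,J}$ for the minor on rows $C$ and matrix columns $J$.  For a coordinate subspace $Y\subseteq\Mat_n$, let $M_D(Y)\subseteq\kk[Y]$ be the span of the products
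\[
  \Delta_\tau=\Delta_{C_1,J_1}\cdots\Delta_{C_m,J_m},\qquad \tau=(J_1,\ldots,J_m),\quad |J_j|=|C_j|.
\]
The \define{flagged Schur module} is $M_D=M_D(X)$, where $X$ is the space of lower-triangular matrices.  Give $z_{ij}$ the \define{weight} $x_j$.  The \define{character} of a space graded by weights is the generating function for the dimensions of its weight spaces, and $\fS_D=\ch M_D$.  Inequalities between characters are meant coefficientwise.

The pushout used in \cite[\S2.1]{anderson} is, concretely,
\[
  P_D=M_D(\Mat_n)\,\big/\,\big\langle\,\Delta_\tau : \Delta_\tau|_X=0\,\big\rangle .
\]
Restriction gives a surjection $P_D\tto M_D$, which is taken there to be an isomorphism.

\begin{example}\label{ex.pushout}
For $D=\big[\{3,4\},\{3,5\}\big]$, the only products of weight $x_1x_2x_4^2$ are $\Delta_{34,14}\Delta_{35,24}$ and $\Delta_{34,24}\Delta_{35,14}$.  They are independent on $\Mat_n$, since only the first involves $z_{41}$.  On $X$, both become $z_{31}z_{32}z_{44}z_{54}$.  So this weight space has dimension $2$ in $P_D$ and dimension $1$ in $M_D$.
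\end{example}

\subsection{Orders of vanishing}

For $f\in\kk[Y]$ and $p\in Y$, let $\ord_pf$ be the least degree of a monomial in $f(p+z)$, with $\ord_p0=\infty$.  We use three elementary properties.
\begin{enumerate}[(O1)]
\item $\ord_p(fg)=\ord_pf+\ord_pg$, and $\ord_pf=0$ exactly when $f(p)\neq0$.
\item If $\phi$ is a linear map, then $\ord_p(f\circ\phi)\geq\ord_{\phi(p)}f$.
\item If $p(t)$ is a polynomial curve and $\ord_{p(t)}f\geq d$ for all but finitely many $t\in\kk$, then $\ord_{p(0)}f\geq d$.
\end{enumerate}
(For the last, note that the coefficients of $f(p(t)+z)$ are polynomials in $t$.)

Given a set $S$ of row indices, let $m_D(S)$ be the number of columns of $D$ which contain $S$.

\begin{definition}\label{d.V}
The space $V_D(Y)$ consists of all $f\in\kk[Y]$ such that
\begin{itemize}
\item $f$ is homogeneous of degree $m_D(\{i\})$ in the entries of row $i$, for each $i$; and
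\item $\ord_pf\geq m_D(S)$ whenever the rows of $p\in Y$ indexed by $S$ are linearly dependent.
\end{itemize}
We write $V_D=V_D(X)$, and call $D$ \define{saturated} if $M_D=V_D$.
\end{definition}

By (O1), we always have $M_D(Y)\subseteq V_D(Y)$.  Since $m_D(S)$ can only grow when $S$ shrinks, it is enough to check the second condition on minimal dependent sets.  Both $M_D$ and $V_D$ involve only the rows occupied by $D$, so they do not depend on $n$.

Below, $p_i$ denotes the $i$th row of a matrix $p$, and $e_1,\ldots,e_n$ are the standard row vectors.

\begin{lemma}\label{l.column}
A diagram with a single column $C=\{a_1<\cdots<a_r\}$, $r\geq0$, is saturated.  Its character is $\sum x_{b_1}\cdots x_{b_r}$, summed over $b_1<\cdots<b_r$ with $b_i\leq a_i$ for all $i$.
\end{lemma}

\begin{proof}
An element $f\in V_D$ is a multilinear function of the rows $a_1,\ldots,a_r$ which vanishes when two of them agree.  It is determined by the values $f(e_{b_1},\ldots,e_{b_r})$ with the $b_i\leq a_i$ distinct.  If $b_i>b_{i+1}$, then $e_{b_i}+e_{b_{i+1}}$ may be placed in both of the rows $a_i$ and $a_{i+1}$, and expanding shows that exchanging $b_i$ with $b_{i+1}$ negates the value.  So $f$ is determined by its values on increasing sequences.  The minor $\Delta_{C,\{b_1,\ldots,b_r\}}$ takes the value $1$ on its own increasing sequence and $0$ on the others, so these minors form a basis of $V_D$.
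\end{proof}

\subsection{Group actions}\label{ss.action}

Suppose $h$ is a matrix with $Yh\subseteq Y'$.  Pulling back along $p\mapsto ph$ carries $M_D(Y')$ into $M_D(Y)$, by the Cauchy-Binet formula.  It also carries $V_D(Y')$ into $V_D(Y)$, by (O2), because right multiplication preserves linear relations among rows.  In particular, $M_D$ and $V_D$ are modules for the group $B$ of invertible lower-triangular matrices, and the diagonal torus grades them by weights.

\section{Bergeron-Sottile operators}\label{s.Rk}

For $1\leq k\leq n$, let $X_k\subseteq X$ be the subspace where $z_{ii}=0$ for all $i\geq k$.  It is stable under right multiplication by $B$, so we have $B$-modules
\[
  \Rop_kM_D:=M_D(X_k)\ \subseteq\ \Rop_kV_D:=V_D(X_k).
\]
Since $D$ does not meet row $n$, we have $\Rop_nM_D=M_D$ and $\Rop_nV_D=V_D$.

The space $X_k$ is the hyperplane $z_{kk}=0$ in $X_{k+1}$.  Restriction gives maps $\Rop_{k+1}V_D\to\Rop_kV_D$, and these induce the surjections of Anderson's filtration,
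\begin{equation}\label{e.filtration}
  M_D=\Rop_nM_D\tto\Rop_{n-1}M_D\tto\cdots\tto\Rop_1M_D.
\end{equation}
The useful feature of $X_{k+1}$ is that {\it rows $k$ and $k+1$ range over the same space} $\langle e_1,\ldots,e_k\rangle$.  For instance, with $n=4$ and $k=2$,
\[
X_3=\begin{pmatrix} *&0&0&0\\ *&z_{22}&0&0\\ *&*&0&0\\ *&*&*&0\end{pmatrix}
\ \supset\
X_2=\begin{pmatrix} *&0&0&0\\ *&0&0&0\\ *&*&0&0\\ *&*&*&0\end{pmatrix}.
\]

The first formula in the next lemma is Anderson's, and the same reasoning gives the second.

\begin{lemma}\label{l.character}
For any diagram, $\ch\Rop_kM_D=\Rop_k\fS_D$ and $\ch\Rop_kV_D=\Rop_k\ch V_D$.  In particular, if $D$ is saturated then $\Rop_kM_D=\Rop_kV_D$ for all $k$.
\end{lemma}

\begin{proof}
Let $\pi\colon X\to X_k$ delete the $k$th matrix column and append a zero column.  Let $\iota\colon X_k\to X$ insert a zero column in position $k$ and discard the last column, which is zero.  Both maps are right multiplications, $\pi\iota$ is the identity, and $\iota\pi$ sets the $k$th matrix column to zero.  By \S\ref{ss.action}, $\pi^*$ and $\iota^*$ are inverse isomorphisms between $\Rop_kM_D$ and the sum of the weight spaces of $M_D$ not involving $x_k$, and likewise for $V_D$.  On weights, $\iota^*$ renames $x_j$ as $x_{j-1}$ for $j>k$.
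\end{proof}

\section{The kernel of restriction}\label{s.kernel}

The following notions come from \cite[\S4]{anderson}.  We phrase them without ordering the columns, writing $[k]=\{1,\ldots,k\}$.

\begin{definition}
A diagram $D$ is \define{$k$-full} if each column containing $k$ also contains $k+1$.  It has a \define{descent} at $k$ if it has a column $A$ (the \define{witness}) with largest element $k$, such that
\begin{equation}\label{e.descent}
  C\cap[k]\subseteq A\quad\text{for every column $C$ with $k\in C$ and $k+1\notin C$.}
\end{equation}
In that case, $D'$ denotes the result of replacing one copy of $A$ by $A\smallsetminus\{k\}$, and $s_kD$ is the result of exchanging rows $k$ and $k+1$ in $D'$.  The set of descents is $\Des(D)$.
\end{definition}

Suppose $k$ is a descent.  Exchanging rows $k$ and $k+1$ is a $B$-equivariant linear automorphism of $X_{k+1}$, so it gives isomorphisms
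\begin{equation}\label{e.swap}
  \Rop_{k+1}M_{D'}\cong\Rop_{k+1}M_{s_kD}\quad\text{and}\quad \Rop_{k+1}V_{D'}\cong\Rop_{k+1}V_{s_kD}.
\end{equation}
Also, a nonzero minor $\Delta_{A\smallsetminus\{k\},J}$ of a lower-triangular matrix has $J\subseteq[k-1]$, and expansion along the $k$th matrix column gives
\begin{equation}\label{e.laplace}
  z_{kk}\,\Delta_{A\smallsetminus\{k\},J}=\Delta_{A,J\cup\{k\}}.
\end{equation}
Hence $z_{kk}\,\Rop_{k+1}M_{D'}$ is contained in $\Rop_{k+1}M_D$, and it restricts to zero on $X_k$.  This bounds the kernels in \eqref{e.filtration} from below.  The next lemma bounds them from above.

\begin{lemma}\label{l.kernel}
Suppose $f\in\Rop_{k+1}V_D$ restricts to zero on $X_k$, and write $f=z_{kk}\,g$.
\begin{enumerate}[(a)]
\item If $D$ is $k$-full, then $g=0$.
\item If $D$ has a descent at $k$, then $g\in\Rop_{k+1}V_{D'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
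In case (a) put $A=\emptyset$, so that \eqref{e.descent} holds in both cases.  Let $p\in X_{k+1}$, let $S$ index a minimal dependent set of rows of $p$, and let $\ell=\max S$.  Thus
\begin{equation}\label{e.relation}
  p_\ell=\sum_{i\in S,\ i<\ell}c_i\,p_i
\end{equation}
for some scalars $c_i$.

\medskip
\noindent{\it Claim.}  We have $\ord_pg\geq m_D(S)$, except possibly when $k\in S\subseteq A$.
\medskip

It suffices to find a polynomial curve $p(t)$ in $X_{k+1}$, with $p(0)=p$, along which $z_{kk}$ is nonconstant and $f$ has order at least $m_D(S)$.  Indeed, by (O1) the orders of $f$ and $g$ at $p(t)$ then agree for all but finitely many $t$, and (O3) applies.

Suppose $\ell\neq k$.  Add $te_k$ to row $k$, and if $k\in S$, also add $c_kte_k$ to row $\ell$.  (This is allowed, since then $\ell>k$.)  The relation \eqref{e.relation} persists, so this curve will do.

Suppose $\ell=k$ and $S\not\subseteq A$.  By \eqref{e.descent}, every column containing $S$ contains $k+1$, so $m_D(S)=m_D(S\cup\{k+1\})$.  Set
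\[
  p_{k+1}(t)=p_{k+1}+te_k,\qquad p_k(t)=p_k+t\,p_{k+1}(t),
\]
leaving the other rows fixed.  This curve lies in $X_{k+1}$, the rows indexed by $S\cup\{k+1\}$ are dependent along it, and $z_{kk}(p(t))$ is a monic quadratic in $t$.  The claim follows.

\medskip

For (a), suppose $g\neq0$, so $g$ is homogeneous of degree $m_D(\{k\})-1$ in row $k$.  Choose the other rows of $p$ so that $g$ remains a nonzero polynomial in row $k$, and put $p_k=0$.  Then $\ord_pg\leq m_D(\{k\})-1$, contradicting the claim for $S=\{k\}$.

For (b), $g$ has the required degree in each row.  If $k\in S\subseteq A$, then $\ord_pg\geq\ord_pf-1\geq m_D(S)-1=m_{D'}(S)$.  For all other $S$, the claim gives $\ord_pg\geq m_D(S)\geq m_{D'}(S)$.
\end{proof}

\section{The recurrence relation}\label{s.recursion}

We recall the three classes of diagrams introduced in \cite[\S5]{anderson}.

\begin{definition}
A diagram is \define{clear} if it is $k$-full for each $k$ which is not a descent.  Recursively, $D$ is \define{transparent} if it is empty, or if it is clear and $s_kD$ is transparent for all $k\in\Des(D)$.  It is \define{translucent} if it has at most one column, or if it is clear and $s_kD$ is translucent for all $k\in\Des(D)$.
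\end{definition}

Transparent diagrams are both clear and translucent.  Let $K_k$ be the one-dimensional $B$-module spanned by $z_{kk}$; its character is $x_k$.

\begin{theorem}\label{t.main}
Let $D$ be a clear diagram.  Then $\Rop_{k+1}M_D\tto\Rop_kM_D$ is an isomorphism for $k\notin\Des(D)$, and
\begin{equation}\label{e.bounds}
  \sum_{k\in\Des(D)}x_k\,\Rop_{k+1}\fS_{s_kD}\ \leq\ \fS_D-\Rop_1\fS_D\ \leq\ \sum_{k\in\Des(D)}x_k\,\Rop_{k+1}\ch V_{s_kD}.
\end{equation}
Suppose in addition that $s_kD$ is saturated for every $k\in\Des(D)$.  Then the recursion \eqref{e.recur} holds, each descent $k$ gives an exact sequence of $B$-modules
\begin{equation}\label{e.exact}
  0\to K_k\otimes\Rop_{k+1}M_{s_kD}\to\Rop_{k+1}M_D\to\Rop_kM_D\to0,
\end{equation}
and $D$ is itself saturated.
\end{theorem}

\begin{proof}
Let $N_k$ be the kernel of $\Rop_{k+1}M_D\tto\Rop_kM_D$, and let $\widetilde N_k$ be the kernel of $\Rop_{k+1}V_D\to\Rop_kV_D$.  If $k$ is not a descent, both are zero, by Lemma~\ref{l.kernel}(a).  If $k$ is a descent, \eqref{e.laplace} and Lemma~\ref{l.kernel}(b) give
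\begin{equation}\label{e.sandwich}
  z_{kk}\,\Rop_{k+1}M_{D'}\ \subseteq\ N_k\ \subseteq\ \widetilde N_k\ \subseteq\ z_{kk}\,\Rop_{k+1}V_{D'}.
\end{equation}
By \eqref{e.filtration} and Lemma~\ref{l.character}, $\fS_D-\Rop_1\fS_D=\sum_k\ch N_k$.  Taking characters in \eqref{e.sandwich} and using \eqref{e.swap}, we get \eqref{e.bounds}.

Now suppose every $s_kD$ is saturated.  By \eqref{e.swap} and Lemma~\ref{l.character}, the two ends of \eqref{e.sandwich} are equal.  This proves \eqref{e.recur} and \eqref{e.exact}, and shows that $N_k=\widetilde N_k$ for all $k$.

It follows that each map
\[
  \Rop_{k+1}V_D/\Rop_{k+1}M_D\to\Rop_kV_D/\Rop_kM_D
\]
is injective: if $f\in\Rop_{k+1}V_D$ restricts into $\Rop_kM_D$, then after subtracting an element of $\Rop_{k+1}M_D$ it lies in $\widetilde N_k=N_k$.  Composing these maps, we see that $q=\ch(V_D/M_D)$ satisfies $0\leq q\leq\Rop_1q$.  The operator $\Rop_1$ preserves inequalities, so
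\[
  0\leq q\leq\Rop_1^nq=q(0,\ldots,0).
\]
If $D$ is nonempty, $q$ has no constant term, so $q=0$.  If $D$ is empty, $M_D=V_D=\kk$.
\end{proof}

\begin{corollary}\label{c.translucent}
Every translucent diagram is saturated.  The recursion \eqref{e.recur} and the exact sequences \eqref{e.exact} hold for every clear translucent diagram, so in particular for every translucent diagram with more than one column.  Together with Lemma~\ref{l.column}, the recursion determines the characters of all translucent diagrams.
\end{corollary}

\begin{proof}
Induct on the number of boxes, using Lemma~\ref{l.column} for the base cases and Theorem~\ref{t.main} for the step.  For the last assertion, note that on polynomials without constant term, $1-\Rop_1$ has the inverse $\Zop=1+\Rop_1+\Rop_1^2+\cdots$.
\end{proof}

Iterating, we recover Anderson's formula for a transparent diagram with $\ell$ boxes:
\[
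  \fS_D=\sum\Zop x_{i_\ell}\Rop_{i_\ell+1}\cdots\Zop x_{i_1}\Rop_{i_1+1}(1),
\]
summed over all sequences of successive descents with $s_{i_1}\cdots s_{i_\ell}D=\emptyset$.

\section{Examples and applications}\label{s.apps}

\subsection{Schubert polynomials}

The Schubert polynomial $\fS_w$ is homogeneous of degree equal to the length of $w$, and $\fS_{\mathrm{id}}=1$.  The divided difference $\partial_kf=(f-s_kf)/(x_k-x_{k+1})$ sends $\fS_w$ to $\fS_{ws_k}$ if $w(k)>w(k+1)$, and to $0$ otherwise \cite{ls}.  The Rothe diagram $D(w)$ has columns
\[
  C_j=\{i : w(i)>j\text{ and }i<w^{-1}(j)\}.
\]

\begin{corollary}
For every permutation $w$, we have $M_{D(w)}=V_{D(w)}$, and the character of this module is $\fS_w$.
\end{corollary}

The second assertion is the theorem of Kra\'skiewicz and Pragacz.

\begin{proof}
If $k\in C_j$ and $k+1\notin C_j$, then $w(k+1)\leq j<w(k)$.  So $D(w)$ is $k$-full unless $k$ is a descent of $w$.  If it is a descent, the column
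\[
  A=C_{w(k+1)}=\{i\leq k : w(i)>w(k+1)\}
\]
has largest element $k$ and satisfies \eqref{e.descent}.  The boxes of $D(w)$ correspond to the pairs of values $u>j$ with $u$ preceding $j$ in $w$, the box being in row $w^{-1}(u)$ and column $j$.  Passing to $ws_k$ removes the pair $w(k)>w(k+1)$ and exchanges positions $k$ and $k+1$, so $s_kD(w)=D(ws_k)$.  By induction $D(w)$ is transparent, with the same descents as $w$, and Corollary~\ref{c.translucent} applies.

On the other hand, as observed in \cite{nst}, $\Rop_{k+1}f-\Rop_kf=x_k\Rop_{k+1}\partial_kf$ for any polynomial $f$.  (Apply $\Rop_{k+1}$ to the definition of $\partial_k$.)  Summing over $k$ gives
\[
  \fS_w=\Rop_1\fS_w+\sum_{k\in\Des(w)}x_k\,\Rop_{k+1}\fS_{ws_k}.
\]
So $\fS_w$ and $\fS_{D(w)}$ are determined by the same recursion.
\end{proof}

\subsection{Clear diagrams for which the recursion fails}

The additional hypothesis in Theorem~\ref{t.main} cannot be dropped.  Both of the following examples work over any field.

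\begin{example}\label{ex.false-M}
Let $D=\big[\{2\},\{3\},\{2,5\},\{3,5\},\{2,3,4,5\}\big]$:
\[
\begin{array}{r|ccccc}
1&\cdot&\cdot&\cdot&\cdot&\cdot\\
2&\square&\cdot&\square&\cdot&\square\\
3&\cdot&\square&\cdot&\square&\square\\
4&\cdot&\cdot&\cdot&\cdot&\square\\
5&\cdot&\cdot&\square&\square&\square
\end{array}
\]
It has descents at $2$, $3$, and $5$, with witnesses $\{2\}$, $\{3\}$, and $\{2,3,4,5\}$, and it is $k$-full for all other $k$.  So it is clear.  We compare the coefficients of $\mu=x_1^5x_2x_3^2x_4^2$ in \eqref{e.recur}.

In a product of weight $\mu$, all five minors use the first matrix column and none uses the fifth.  So the product has the factor $h=z_{21}z_{31}\Delta_{2345,1234}$, and there are just two possibilities.  On $X$, they are
\begin{align*}
  h\,\Delta_{25,13}\Delta_{35,14}&=h\,z_{21}z_{54}\cdot z_{31}z_{53},\\
  h\,\Delta_{25,14}\Delta_{35,13}&=h\,z_{21}z_{54}\cdot(z_{31}z_{53}-z_{33}z_{51}).
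\end{align*}
These are independent, but they have the same nonzero restriction to $X_1$.  Thus $\mu$ has coefficient $2$ in $\fS_D$ and, by Lemma~\ref{l.character}, coefficient $1$ in $\Rop_1\fS_D$.

The sum over descents contributes nothing.  The diagrams $s_2D$ and $s_3D$ have only four columns, so the terms with $k=2,3$ have degree at most $4$ in $x_1$.  The term with $k=5$ is divisible by $x_5$.  So \eqref{e.recur} would say $2=1$.
\end{example}

\begin{example}\label{ex.false-P}
The recursion also fails if each $\fS_D$ is read as $\ch P_D$.  Let $D=\big[\{2\},\{2,4\},\{2,5\}\big]$.  Its three columns witness descents at $2$, $4$, and $5$, and the other rows are empty, so $D$ is clear.  Take $\mu=x_1x_2^2x_3^2$.  The products of this weight which are nonzero on $X$ are
\[
  z_{21}\Delta_{24,23}\Delta_{25,23},\qquad z_{22}\Delta_{24,13}\Delta_{25,23},\qquad z_{22}\Delta_{24,23}\Delta_{25,13}.
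\]
On $\Mat_n$ we have $z_{21}\Delta_{2i,23}-z_{22}\Delta_{2i,13}+z_{23}\Delta_{2i,12}=0$ for $i=4,5$, and products beginning with $z_{23}$ are zero in $P_D$.  So the three products above are equal in $P_D$, and $\mu$ has coefficient at most $1$ on the left of \eqref{e.recur}.

On the right, $s_2D=\big[\{3,4\},\{3,5\}\big]$.  The coefficient of $\mu$ in $x_2\Rop_3\ch P_{s_2D}$ is that of $x_1x_2x_4^2$ in $\ch P_{s_2D}$, which is $2$ by Example~\ref{ex.pushout}.  The remaining terms on the right have nonnegative coefficients, so the two sides differ.
\end{example}

We have not determined exactly which clear diagrams satisfy \eqref{e.recur}.  For instance, repeating columns of a Rothe diagram gives a clear diagram which need not be translucent, and our results do not settle \eqref{e.recur} for all such diagrams.

\appendix

\section{Pushouts and base rings}

\begin{proposition}\label{p.pushout}
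If $D$ is translucent, then $P_D\tto M_D$ is an isomorphism.
\end{proposition}

\begin{proof}
If $D$ has at most one column, distinct minors have distinct weights, and the assertion follows.  So assume $D$ has at least two columns.

Call a pair $Y\supseteq Y'$ of coordinate spaces of matrices {\it good} if the kernel of $M_D(Y)\tto M_D(Y')$ is spanned by the products $\Delta_\tau$ which vanish on $Y'$.  We must show that $\Mat_n\supseteq X$ is good.  If $Y\supseteq Y'$ and $Y'\supseteq Y''$ are good, so is $Y\supseteq Y''$: an element of the kernel agrees on $Y'$ with a combination of products vanishing on $Y''$, and the difference is a combination of products vanishing on $Y'$.

By Corollary~\ref{c.translucent} and the proof of Theorem~\ref{t.main}, the kernel for $X_{k+1}\supseteq X_k$ is either zero or $z_{kk}\,\Rop_{k+1}M_{D'}$, which is spanned by products by \eqref{e.laplace}.  Hence $X\supseteq X_k$ is good for every $k$.

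Let $Y_r$ be the space of $n\times2n$ matrices with $z_{ij}=0$ for $j>i+r$.  Moving $D$ down by $r$ rows shifts its descents by $r$ and commutes with the operations $s_k$ (suitably reindexed), so it gives another translucent diagram.  For $1\leq r\leq n$, goodness of $X\supseteq X_1$ for the shifted diagram (with $2n$ in place of $n$) says that $Y_r\supseteq Y_{r-1}$ is good for $D$.  Therefore $Y_n\supseteq Y_0$ is good.  Now keep only the weights in $x_1,\ldots,x_n$, that is, only the first $n$ matrix columns.  This turns $Y_n$ into $\Mat_n$ and $Y_0$ into $X$.
\end{proof}

The proof shows that $\Mat_n\supseteq X_k$ is good as well, so the two definitions agree on every term of the filtration \eqref{e.filtration}.

\begin{remark}
For clear translucent $D$, the sequences \eqref{e.exact} are exact over any commutative ring.  Indeed, for any translucent diagram, Corollary~\ref{c.translucent} and Lemma~\ref{l.character} show that $\dim\Rop_kM_D$ is the same over every field.  So the $\Z$-span of the products $\Delta_\tau$ is a direct summand of $\Z[X_k]$, and its formation commutes with base change.  Over $\Z$, then, \eqref{e.exact} is a complex of finitely generated free modules which becomes exact over every field, and such a complex is split exact.
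\end{remark}

\end{document}
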